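# An elementary proof of quantitative rigidity of the round sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamm and Nguyen proved that a $W^{2,2}$ conformal immersion of $S^2$ into $\mathbb R^n$ with $\int|A|^2\,d\mu\le 8\pi+\delta$ is $W^{2,2}$-close to a round sphere. We give a short direct proof, with the optimal rate $\sqrt\delta$ and with constants independent of $n$. Beyond basic Sobolev calculus, it uses only Bochner's formula and spherical harmonics on the standard sphere, and Wirtinger's inequality on the circle.

## 1. Introduction

Let $S^2\subset\mathbb R^3$ be the unit sphere, with metric $g_0$. Unmarked integrals, norms and derivatives on $S^2$ refer to $g_0$. A map $f\in W^{2,2}(S^2,\mathbb R^n)$ is a *conformal immersion* if its induced metric is $g=e^{2u}g_0$ with $u\in L^\infty$. We write $\mu$ for the area measure of $g$, $A$ for the second fundamental form, and $A^\circ$ for its trace-free part. The norms $|A|$ and $|A^\circ|$ are taken with respect to $g$.

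A *round immersion* is a conformal diffeomorphism of $S^2$ onto a round 2-sphere in $\mathbb R^n$. Lamm and Nguyen measure distance in the norm
$$\|h\|_{W^{2,2}_u}^2=\int_{S^2}\big(|h|^2+|\nabla h|^2+|\nabla^2h|^2\big)e^{-2u}.$$
Using a fixed finite atlas in place of $g_0$ gives an equivalent norm.

**Theorem.** *There are absolute constants $\delta_0,C>0$ with the following property. Let $n\ge3$ and $0<\delta<\delta_0$, and let $f\in W^{2,2}(S^2,\mathbb R^n)$ be a conformal immersion with*
$$\int|A|^2\,d\mu\le8\pi+\delta .$$
*Then, after reparametrizing $f$ by a Möbius transformation of $S^2$, there are $r>0$, $c\in\mathbb R^n$ and a linear isometry $R:\mathbb R^3\to\mathbb R^n$ such that*
$$\Big\|\frac{f-c}{r}-R\Big\|_{W^{2,2}(S^2)}+\|u-\log r\|_{L^\infty}+\|\nabla u\|_{L^2}\le C\sqrt\delta. \tag{1}$$
*In particular, the round immersion $f_{\rm round}(x)=c+rRx$ satisfies*
$$\|f-f_{\rm round}\|_{W^{2,2}_u}\le C\sqrt\delta. \tag{2}$$

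The main theorem of Lamm and Nguyen [LN, Theorem 1.2] is (2), with an unspecified $C(\delta)\to0$ on the right. Their printed statement does not mention the reparametrization, although it is included when the result is quoted in [LS]. Section 5 shows that it cannot be omitted for this norm, and gives an intrinsic version that holds in every parametrization.

### Previous results

- De Lellis and Müller [DM1, DM2] proved the $W^{2,2}$ and $L^\infty$ estimates for smooth surfaces in $\mathbb R^3$, with the optimal rate $\sqrt\delta$. They use the Codazzi equations and the Hardy space estimates of Müller and Šverák [MS].
- Lamm and Nguyen [LN] treated $W^{2,2}$ immersions in any codimension, without a rate. They argue by contradiction. The proof uses the compactness theorem of Kuwert and Li [KL], which rests on [MS], together with inversion formulas and a strong convergence theorem.
- Lamm and Schätzle [LS] obtained the optimal rate in any codimension, below explicit energy thresholds and with constants depending on $n$. They use the monotonicity formula, Lipschitz approximation of varifolds, inversion, and the bi-Lipschitz estimates of [MS]. Bi and Zhou [BZ1] extended the optimal estimates to varifolds.
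- Kuwert and Scheuer [KS] reproved the curvature estimate of [DM1] using the Willmore flow. As they point out, this does not control the parametrization.

### What is new

The contribution is the proof, which uses none of this machinery. It has no sequences of immersions, no concentration analysis, no inversion and no smooth approximation of $f$. It also needs no preliminary uniform bound for $u$. As a by-product, the constants do not depend on $n$.

The idea is to study the gradient of $f$ in its own metric,
$$X=\operatorname{grad}_gf=e^{-2u}\nabla f .$$
Up to a constant factor, $\bar\partial X$ is $A^\circ$. A *linear* estimate on the standard sphere therefore puts $X$ close in $W^{1,2}$ to an $n$-tuple $P$ of conformal Killing fields. Moreover, $\bar\partial X$ is normal to the surface while $X$ is tangent. Together with Wirtinger's inequality, this makes $|X|^2$ *uniformly* close to $|P|^2$. It then remains to identify the two matrices that define $P$.

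The tools themselves are classical. Lemma 1 is the trace-free Korn inequality on $S^2$. Bi and Zhou [BZ2] apply such an estimate to the tangential part of $f-\mathrm{id}$, once closeness to the sphere is already known. Lemma 2 adapts the polar-coordinate proof of Wente's inequality [W, BC]. The normalization in Step 1 is a variant of Hersch's balancing [H].

We do not recover the explicit thresholds of [LS]. Nor do we treat the separate theorems of [LN] on other model surfaces.

## 2. Two lemmas

In an oriented conformal chart $z$, a vector field $V$ has the complex component $\xi=V^1+iV^2$. The quantity $|\bar\partial V|:=|\partial_{\bar z}\xi|$ does not depend on the chart. It vanishes for the conformal Killing fields
$$\nabla(b\cdot x)+t\times x,\qquad b,t\in\mathbb R^3. \tag{3}$$

**Lemma 1.** *Let $V$ be a $W^{1,2}$ vector field on $S^2$, and let $P$ be its $L^2$-orthogonal projection onto the fields (3). Then*
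$$\|V-P\|_{W^{1,2}}^2\le6\int|\bar\partial V|^2 .$$

*Proof.* By density we may assume that $V$ is smooth. Put $Z=V-P$. Bochner's formula gives
$$E:=\int|\nabla Z|^2+|Z|^2=\int(\operatorname{div}Z)^2+(\operatorname{curl}Z)^2 .$$
Pointwise,
$$|\nabla Z|^2=2|\bar\partial Z|^2+\tfrac12(\operatorname{div}Z)^2+\tfrac12(\operatorname{curl}Z)^2 .$$
Hence $E/2=2\int|\bar\partial V|^2+\int|Z|^2$.

Write $Z=\nabla h_1+x\times\nabla h_2$, where $h_1,h_2$ have mean zero. Since $Z$ is orthogonal to the fields (3), $h_1$ and $h_2$ contain only spherical harmonics of degree at least 2. These have eigenvalue at least 6, so $\int|Z|^2\le E/6$. The claim follows. ∎

On $\mathbb C^n$, a dot denotes the complex bilinear product, and $\langle\xi,\eta\rangle=\operatorname{Re}(\bar\xi\cdot\eta)$. Let $D$ be the unit disc.

**Lemma 2.** *Let $\xi,\eta\in W^{1,2}(D,\mathbb C^n)$ satisfy $\bar\xi\cdot\partial_{\bar z}\xi=\bar\eta\cdot\partial_{\bar z}\eta=0$ almost everywhere. If $0$ is a Lebesgue point of $h=|\xi|^2-|\eta|^2$, then*
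$$|h(0)|\le\frac1\pi\,\|\xi+\eta\|_{W^{1,2}(D)}\,\|\xi-\eta\|_{W^{1,2}(D)} .$$

*Proof.* Put $\alpha=\xi+\eta$ and $\beta=\xi-\eta$, so that $h=\langle\alpha,\beta\rangle\in W^{1,1}(D)$. In polar coordinates $z=se^{i\theta}$ we have $2\bar z\,\partial_{\bar z}=s\partial_s+i\partial_\theta$. The hypothesis therefore gives
$$-s\,\partial_sh=2\langle\xi,i\xi_\theta\rangle-2\langle\eta,i\eta_\theta\rangle=\langle\alpha,i\beta_\theta\rangle+\langle\beta,i\alpha_\theta\rangle .$$

Let $m(s)$ be the mean of $h$ on $|z|=s$. It is locally absolutely continuous on $(0,1)$. When integrating the last display in $\theta$, we may subtract from $\alpha$ and $\beta$ their means on the circle. Wirtinger's inequality then gives
$$|m'(s)|\le\frac1{\pi s}\,\|\alpha_\theta\|_{L^2(d\theta)}\|\beta_\theta\|_{L^2(d\theta)} .$$
By Cauchy–Schwarz, $\operatorname{osc}m\le\frac1\pi\|\nabla\alpha\|_{L^2}\|\nabla\beta\|_{L^2}$.

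The mean of $h$ over any disc centred at $0$ is an average of $m$. Comparing small discs with $D$ gives
$$\pi|h(0)|\le\|\alpha\|_{L^2}\|\beta\|_{L^2}+\|\nabla\alpha\|_{L^2}\|\nabla\beta\|_{L^2},$$
which implies the claim. ∎

## 3. The gradient field of an immersion

Let $f$ be a conformal immersion, and set
$$\lambda=e^{-2u},\qquad X=\operatorname{grad}_gf=\lambda\nabla f .$$
Since $u$ is bounded and $2e^{2u}=|\nabla f|^2$, the map $f$ is Lipschitz and $u,\lambda,X\in W^{1,2}\cap L^\infty$.

The field $X$ is an $n$-tuple of vector fields. Using $g_0$, we also view it as the linear map $X(x)=\lambda\,df:T_xS^2\to\mathbb R^n$. Conformality then says
$$X^{\mathsf T}X=\lambda\,\mathrm{Id},\qquad |X|^2=2\lambda. \tag{4}$$

In a conformal chart write $g=e^{2U}|dz|^2$ and $A_{jk}=(\partial_j\partial_kf)^\perp$. The complex component of $X$ is $\xi=2e^{-2U}f_{\bar z}\in\mathbb C^n$. Differentiating the relations $f_{\bar z}\cdot f_{\bar z}=0$ and $f_z\cdot f_{\bar z}=\frac12e^{2U}$ shows that $f_{\bar z\bar z}-2U_{\bar z}f_{\bar z}$ is normal. Therefore
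$$\partial_{\bar z}\xi=2e^{-2U}(f_{\bar z\bar z})^\perp=\tfrac12e^{-2U}(A_{11}-A_{22}+2iA_{12}).$$
Since $\bar\xi$ is tangent, we obtain the two identities on which the proof rests:
$$\bar\xi\cdot\partial_{\bar z}\xi=0,\qquad|\bar\partial X|^2=\tfrac12|A^\circ|^2. \tag{5}$$

We also need the Gauss–Bonnet formula $\int K\,d\mu=4\pi$, where $K=e^{-4U}(A_{11}\cdot A_{22}-|A_{12}|^2)$. Its usual proof works at this regularity. The frame $e_j=e^{-U}\partial_jf\in W^{1,2}$ satisfies $\partial_2e_1\cdot e_2=\partial_1U$ and $\partial_1e_1\cdot e_2=-\partial_2U$. Hence, in distributions,
$$-\Delta U=\partial_1e_1\cdot\partial_2e_2-\partial_2e_1\cdot\partial_1e_2=Ke^{2U}.$$
On $S^2$ this reads $1-\Delta u=Ke^{2u}$, and we test it with the constant 1.

Since $|A|^2=2|A^\circ|^2+2K$, the hypothesis of the theorem becomes
$$\int|A^\circ|^2\,d\mu\le\delta/2. \tag{6}$$

## 4. Proof of the theorem

Put $\varepsilon=\sqrt\delta$, and assume it is small. Matrices carry the Hilbert–Schmidt norm. All constants, including those in $O(\cdot)$, are absolute.

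**Step 1. Normalization.** The stretch factors of Möbius transformations $\psi$ of $S^2$ are exactly the functions
$$j_a(x)=\frac{1-|a|^2}{|x-a|^2},\qquad a\in\mathbb R^3,\ |a|<1.$$
Replacing $f$ by $f\circ\psi^{-1}$ changes $\int\lambda$ into $\int\lambda j_a^4$. This tends to infinity as $|a|\to1$. Indeed, $\lambda$ has a positive lower bound, and $j_a\ge\frac14(1-|a|)^{-1}$ on a cap of radius $1-|a|$.

We may therefore choose the parametrization that minimizes $\int\lambda$. Then $a=0$ is a minimum, and $j_a^4=1+8\,a\cdot x+O(|a|^2)$ shows that $\int\lambda\,x=0$. After also dilating $f$, we have
$$\int\lambda\,x=0,\qquad\operatorname{ess\,sup}\lambda=1. \tag{7}$$
We shall prove (1) with $r=1$.

**Step 2. Approximation by conformal Killing fields.** Let $P$ be the componentwise projection of $X$ onto the fields (3). There are linear maps $B,T:\mathbb R^3\to\mathbb R^n$ such that
$$P(x)v=Bv+T(x\times v),\qquad v\in T_xS^2 .$$
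They are bounded, because
$$\tfrac{8\pi}3\big(|B|^2+|T|^2\big)=\int|P|^2\le\int|X|^2\le8\pi .$$
Lemma 1 and (5)–(7) give
$$\|X-P\|_{W^{1,2}}^2\le3\int\lambda|A^\circ|^2\,d\mu\le\tfrac32\varepsilon^2. \tag{8}$$
In particular, $\|X+P\|_{W^{1,2}}\le C$.

Take a stereographic chart centred at any Lebesgue point of $\lambda$. By (5) and $\bar\partial P=0$, Lemma 2 applies to the complex components of $X$ and $P$. With (4) and (8), it yields
$$2\lambda=|P|^2+O(\varepsilon)\quad\text{in }L^\infty. \tag{9}$$

Define the quadratic form $Q(y)=|By|^2+|Ty|^2$ on $\mathbb R^3$. If $v,w$ are orthonormal and $x=v\times w$, then
$$|P(x)|^2=|Bv+Tw|^2+|Bw-Tv|^2=q(x)+2(Bv\cdot Tw-Bw\cdot Tv),$$
where
$$q(x):=Q(v)+Q(w)=\operatorname{tr}Q-Q(x).$$
The cross term is bilinear and alternating in $v,w$, so it equals $\ell\cdot x$ for some $\ell\in\mathbb R^3$. The function $q$ is even. Multiplying (9) by $x$, integrating and using (7), we get $\ell=O(\varepsilon)$. Thus
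$$2\lambda=q+O(\varepsilon)\quad\text{in }L^\infty. \tag{10}$$

**Step 3. $T$ is small, because $df$ has no periods.** By (7) and (10), the largest eigenvalue of $Q$ is at least $1-O(\varepsilon)$. Let $w_0$ be a corresponding unit eigenvector, and let
$$\Omega=\{w\in S^2:w\cdot w_0\ge\tfrac12\}.$$
For $w\in\Omega$ and $x$ on the great circle $\Gamma_w=S^2\cap w^\perp$, we have
$$3\ge q(x)\ge Q(w)\ge\tfrac14-O(\varepsilon)\ge\tfrac15 .$$

By Fubini's theorem, for almost every $w\in\Omega$ the following holds at almost every point of $\Gamma_w$: the map $f$ is differentiable and (10) is valid. At such points $\lambda\ge\frac1{20}$, and
$$df=\frac X\lambda=\frac{2P}q+O\big(\varepsilon+|X-P|\big).$$
The unit tangent $v=w\times x$ of $\Gamma_w$ satisfies $x\times v=w$. Since $f$ is Lipschitz, integration with respect to arc length gives
$$0=\int_{\Gamma_w}df(v)=\int_{\Gamma_w}\frac{2(Bv+Tw)}{q}+O\Big(\varepsilon+\int_{\Gamma_w}|X-P|\Big).$$
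The term $Bv/q$ is odd under $x\mapsto-x$, so its integral vanishes. The vector $Tw$ is constant along the circle, and $0<q\le3$ there. Hence
$$|Tw|^2\le C\varepsilon^2+C\int_{\Gamma_w}|X-P|^2 .$$
Integrating over $w\in\Omega$ and using (8), we obtain $\int_\Omega|Tw|^2\,dw\le C\varepsilon^2$. The matrix $\int_\Omega ww^{\mathsf T}dw$ is positive definite, with eigenvalues independent of $w_0$. Therefore
$$T=O(\varepsilon).$$

**Step 4. $B$ is almost an isometry, because $f$ is conformal.** By (8) and Step 3, $X(x)-B|_{T_xS^2}$ is $O(\varepsilon)$ in $W^{1,2}$. Both terms are bounded. By (4), the restriction of the form $B^{\mathsf T}B$ to $T_xS^2$ therefore has trace-free part $O(\varepsilon)$ in $L^2(S^2)$.

This trace-free part depends linearly on the symmetric $3\times3$ matrix $B^{\mathsf T}B$. It vanishes identically only for multiples of the identity, since a quadratic form that is constant on every great circle is constant on $S^2$. By equivalence of norms on the five-dimensional quotient space,
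$$B^{\mathsf T}B=\kappa\,\mathrm{Id}+O(\varepsilon)\quad\text{for some }\kappa\in\mathbb R .$$
Now (10) gives $\lambda=\kappa+O(\varepsilon)$, and (7) gives $\kappa=1+O(\varepsilon)$.

Thus $R=B(B^{\mathsf T}B)^{-1/2}$ is a linear isometry with $B-R=O(\varepsilon)$. Writing $Y=d(R|_{S^2})$, we have proved
$$\|\lambda-1\|_{L^\infty}+\|X-Y\|_{W^{1,2}}\le C\varepsilon. \tag{11}$$

**Step 5. Conclusion.** Since $|X|^2=2\lambda$ and $|Y|^2=2$,
$$\nabla\lambda=\langle X,\nabla(X-Y)\rangle+\langle X-Y,\nabla Y\rangle .$$
This is $O(\varepsilon)$ in $L^2$ by (11). Hence $\|u\|_{L^\infty}+\|\nabla u\|_{L^2}\le C\varepsilon$.

The field $X-\lambda Y$ is bounded, and it is $O(\varepsilon)$ in $W^{1,2}$. By the product rule,
$$d(f-R)=\lambda^{-1}(X-\lambda Y)$$
is also $O(\varepsilon)$ in $W^{1,2}$. Poincaré's inequality now gives (1), with $c$ the mean of $f$.

Since $e^{-2u}\le1$, (2) follows as well. Undoing the dilation of Step 1 changes neither estimate. ∎

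## 5. The role of the parametrization

This section concerns only the formulation of the theorem.

**An intrinsic version.** Let $f$ be the original immersion, and let $f\circ\phi$ be the reparametrization in the theorem. Then $f_{\rm round}\circ\phi^{-1}$ is again a round immersion. With $h=f-f_{\rm round}\circ\phi^{-1}$ and $M=\mu(S^2)$, we have
$$\int\big(M^{-2}|h|^2+M^{-1}|dh|_g^2+|\nabla^gdh|_g^2\big)\,d\mu\le C\delta .$$
Indeed, the left side is invariant under reparametrization and dilation, so we may compute it in the normalization (7). There $|\nabla^gdh-\nabla^2h|\le C|\nabla u|\,|dh|$ and $dh$ is bounded, so (1) gives the claim.

Likewise, (2) holds for the original $f$ and for $f_{\rm round}\circ\phi^{-1}$ if the norm and the conformal factor are defined using the round metric $(\phi^{-1})^*g_0$.

If both the parametrization and the background metric are fixed in advance, however, even the qualitative statement fails.

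**Proposition.** *There are smooth conformal embeddings $f_k:S^2\to\mathbb R^3$ with $\int|A_k|^2\,d\mu_k\to8\pi$ and*
$$\liminf_{k\to\infty}\ \inf_{\sigma\text{ round}}\|f_k-\sigma\|_{W^{2,2}_{u_k}}>0 .$$

*Proof.* Fix a smooth function $\chi$ equal to 1 on $(-\infty,-2]$ and to 0 on $[-1,\infty)$. Near the north pole $N$, replace $S^2$ by the graph of
$$\sqrt{1-|y|^2}+\zeta_k(y),\qquad\zeta_k(y)=y_1\,\chi\big(k^{-1}\log|y|\big),\quad y\in\mathbb R^2.$$
The function $\zeta_k$ is supported in $|y|\le e^{-k}$. It has uniformly bounded gradient, and $\int|D^2\zeta_k|^2\le C/k$. The resulting surfaces therefore converge to $S^2$ in Hausdorff distance, their areas tend to $4\pi$, and $\int|A_k|^2\,d\mu_k\to8\pi$.

Choose conformal parametrizations $f_k$. After composing with Möbius transformations, we may assume that $f_k$ maps the upper hemisphere $S^2_+$ into the part of the graph over $|y|<e^{-2k}$. On $S^2_+$, the tangent planes of $f_k$ then make an angle $\pi/4+o(1)$ with the horizontal.

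Suppose that, along a subsequence, there are round immersions $\sigma_k$ such that $h_k=f_k-\sigma_k$ satisfies $\|h_k\|_{W^{2,2}_{u_k}}\to0$. Then
$$\int|\Delta_{g_k}h_k|^2\,d\mu_k=\int|\Delta h_k|^2e^{-2u_k}\to0 .$$
The left side is invariant under reparametrization. In the parametrizations given by the theorem, the conformal factors are uniformly bounded, because the areas tend to $4\pi$. Applying the standard estimate $\operatorname{osc}h\le C\|\Delta h\|_{L^2}$ in these parametrizations gives $\operatorname{osc}h_k\to0$.

Consequently, after translations, the spheres $\sigma_k(S^2)$ converge to $S^2$, and $\sigma_k\to N$ uniformly on $S^2_+$. The tangent planes of $\sigma_k$ on $S^2_+$ thus become uniformly horizontal. The steepest unit tangent vector of $f_k$ has distance $1/\sqrt2+o(1)$ from them, so
$$e^{-2u_k}|\nabla h_k|^2\ge\tfrac12-o(1)\quad\text{on }S^2_+ .$$
This contradicts $\|h_k\|_{W^{2,2}_{u_k}}\to0$. ∎
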